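\documentclass[3p,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\begin{frontmatter}

\title{Exact location of the $CO$-poisoning transition of a surface reaction model with fast diffusion: a rigorous study of the reactive and poisoned phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ziff-Gulari-Barshad model on the square lattice, with instantaneous reaction and with both adsorbed species hopping to vacant neighboring sites at rate $D$. Its transition points have so far been estimated by simulations and by reaction-diffusion approximations. We determine them rigorously for large $D$. Let $y$ be the adsorption rate of $CO$, $y^*=(10-2\sqrt3)/11=0.59417\ldots$, and $\sigma=D^{-1/300}$. For $\sigma\le y\le y^*-\sigma$ we prove that a reactive steady state exists, and we compute its densities. For $y\ge y^*+\sigma$ we prove that no reactive steady state exists and that $CO$ almost surely takes over an initially empty surface. Thus the lower transition point tends to $0$ and the upper one tends to $y^*$, where the limiting density of vacant sites drops from $\sqrt3-1$ to $0$.
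\end{abstract}

\end{frontmatter}

\section{Introduction}

The model introduced in 1986 by Ziff, Gulari, and Barshad (ZGB) \cite{zgb} describes the oxidation of carbon monoxide on a catalyst with a single parameter, the fraction $y$ of adsorption attempts made by $CO$. Simulations show a reactive phase between a continuous transition to oxygen poisoning at $y_1\approx0.39$ and a discontinuous transition to $CO$ poisoning at $y_2\approx0.526$.

Surface diffusion moves both points. Jensen and Fogedby \cite{jf} allowed both species to hop and reported that fast diffusion removes the continuous transition. Da Silva and Fernandes \cite{sf} compared four diffusion algorithms. Their main finding is that $y_1$ falls steeply as the diffusion probability $p$ grows, while $y_2$ moves little. For their algorithm III, which is the model of Ref. \cite{jf}, they found $y_1=0.003(6)$ and $y_2=0.595(7)$ at $p=0.9$. On the theoretical side, Evans and coworkers identified $y_2$ at high mobility with the point where a chemical wave stands still \cite{evans92,evans93,te}. In particular, Evans \cite{evans93} argued that the mean-field value $2/3$ is only a spinodal, and estimated the limit of $y_2$ for equal mobilities as $0.5951\pm0.0002$.

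Rigorous results on the reactive phase concern other variants. Bramson and Neuhauser \cite{bn} replaced $O_2$ by a large polymer. Durrett and Swindle \cite{ds}, in the work closest to ours, proved coexistence under fast stirring when the reaction rate is finite and stays fixed as the stirring rate grows. Their argument uses traveling waves of a two-component system (see also the survey \cite{survey}). It does not cover the model simulated in Refs. \cite{jf,sf}, where the reaction is faster than any hop and $CO$ and $O$ are never adjacent.

In this paper, we treat that model as it stands, and we prove that
\begin{equation}
y_1=O\big((1-p)^{1/300}\big),\qquad
y_2=\frac{10-2\sqrt3}{11}+O\big((1-p)^{1/300}\big)\qquad(p\to1).
\label{main}
\end{equation}
The result is two-sided: a reactive state exists throughout the interval between these values, up to the stated margins, and $CO$ poisoning is certain above it. To our knowledge, neither statement has been proved before for this model.

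Several ingredients are classical. Reaction-diffusion limits for stirred systems go back to Ref. \cite{dfl}, and fast-reaction limits on finite time intervals were studied in Ref. \cite{dfpv}. Passing to the difference of two densities is a standard device for $A+B\to0$, and the equal-area rule for fronts is standard too. Our barrier follows the idea of Aronson and Weinberger \cite{aw}. The plan of combining spreading fronts with a block construction, and with a separate argument at low density, is due to Durrett and Neuhauser \cite{dn}; Ref. \cite{d26} is a recent application. What is new here is an error estimate that remains valid at infinite reaction rate, and its use to control both phases of a model that is not attractive.

Section \ref{sec:model} defines the model. In Sec. \ref{sec:method} we derive an equation for the difference between the $CO$ and $O$ densities and study its fronts. The main theorem is stated and proved in Sec. \ref{sec:results}, and Sec. \ref{sec:concl} contains the conclusions.

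\section{The Model}
\label{sec:model}

We give each site $x\in\Z^2$ a \emph{charge} $\eta(x)$, equal to $+1$ for $CO$, $-1$ for $O$, and $0$ for a vacancy. Opposite charges never occupy neighboring sites. In algorithm III of Ref. \cite{sf}, a trial is a diffusion attempt with probability $p$ and an adsorption attempt otherwise. Measuring time in adsorption attempts per site, we obtain three families of independent Poisson clocks:
\begin{enumerate}
\item Each site rings at rate $y$. If it is vacant, it receives a $CO$ molecule.
\item Each bond rings at rate $(1-y)/2$. If both ends are vacant, each receives an $O$ atom.
\item Each bond rings at rate $D=p/[4(1-p)]$, and the contents of its ends are exchanged.
\end{enumerate}
After a ring, each newly arrived particle with an opposite neighbor reacts at once with one such neighbor, chosen at random, and both sites become vacant. An exchange either does nothing or moves a particle to a vacant site, so the third rule is exactly the hopping protocol DIF-II of Ref. \cite{sf}.

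The clocks define a Feller process on a compact state space \cite{liggett,ten}. The \emph{domain} of a clock consists of its site or bond and the neighboring sites. A \emph{chain} from $z$ to $x$ is a time-ordered sequence of rings whose consecutive domains overlap, the first containing $z$ and the last containing $x$. For $D\ge1$, the mean number of chains of $n$ rings from $z$ within time $t$ is at most $(CDt)^n/n!$. Domains have $\ell^1$ diameter at most 3, so
\begin{equation}
\PP(\text{a chain joins $z$ to $x$ within time $t$})\le e^{CDt-|x-z|_1}.
\label{chain}
\end{equation}

We denote the densities by $\rho_{CO}$, $\rho_O$, and $\rho_V$. A \emph{reactive steady state} is a translation-invariant stationary law with $\rho_V>0$. By the balance of $CO$, it produces $CO_2$ at rate $y\rho_V$ per site. We define $y_1$ and $y_2$ as the infimum and supremum of the values of $y$ that admit such a state.

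Reactions conserve charge. Adsorption adds charge at $z$ at the mean rate
\begin{equation}
F(\eta)(z)=y\,(1-|\eta(z)|)-\frac{1-y}{2}\sum_{z'\sim z}(1-|\eta(z)|)(1-|\eta(z')|),
\label{F}
\end{equation}
where $z'\sim z$ means that the sites are neighbors. For a well-mixed layer of a single species with mean charge $u$, this becomes
\begin{equation}
f(u)=y\,(1-|u|)-2(1-y)(1-|u|)^2,\qquad |u|\le1.
\label{f}
\end{equation}
We set $f=0$ for $|u|>1$. Then $|f|\le2$, and $f$ has Lipschitz constant at most 4.

Let $a=y/[2(1-y)]$. For $0<y<2/3$, the function $f$ is negative for $|u|<1-a$ and positive for $1-a<|u|<1$. Its stable zeros are $a-1$ (reactive) and $1$ (poisoned by $CO$), and
\begin{equation}
\int_{a-1}^{1}f(u)\,du=\frac{1-y}{3}\,(2-a)(a^2+2a-2).
\label{area}
\end{equation}
This area changes sign at $a^*=\sqrt3-1$, that is, at $y^*=(10-2\sqrt3)/11$. The rest of the paper shows that $y^*$ governs the lattice model.

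\section{Evolution of the smoothed charge}
\label{sec:method}

From now on $D$ is large, and we use the scales
\begin{gather*}
\ep=D^{-1/2},\qquad K=D^{1/3},\qquad \delta=K/D,\\
\sigma=D^{-1/300},\qquad \gamma=\sigma^4,\qquad R=\gamma^{-2},\qquad T=\lceil20\gamma^{-4}\rceil .
\end{gather*}
Positive constants $c,C,C_q$ do not depend on $D$, $y$, or the initial configuration. A quantity is \emph{negligible} if it is $O(D^{-n})$ for every $n$, with the same uniformity. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable ($q\ge2$), $\langle\phi,g\rangle=\sum_z\phi(z)g(z)$, and $B(r)=\{x\in\Z^2:\ep|x|\le r\}$.

\subsection{Random walks and exchanges}

Let $\pi_\tau$ be the law at time $\tau$ of the walk that jumps to each neighbor at rate 1. Let $\Delta$ be the lattice Laplacian and $P_tg=e^{tD\Delta}g=\pi_{Dt}*g$. For a unit vector $e$,
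\begin{equation}
\begin{gathered}
\sup_z\pi_\tau(z)\le\frac{C}{1+\tau},\qquad
\sum_z|\pi_\tau(z+e)-\pi_\tau(z)|\le\frac{C}{\sqrt{1+\tau}},\\
|\pi_\tau(z+e)-\pi_\tau(z)|\le\frac{|z|+1}{\tau}\,\pi_\tau(z).
\end{gathered}
\label{heat}
\end{equation}
Indeed, $\pi_\tau$ is a product of two one-dimensional kernels $k$. These are symmetric and unimodal, and they satisfy $k(0)\le C(1+\tau)^{-1/2}$ and $k(n-1)-k(n+1)=nk(n)/\tau$.

We also use the Burkholder-Rosenthal inequality. If a martingale $M$ starts at 0, has jumps at most $j$, and has predictable quadratic variation at most $v$, then $\|M\|_q\le C_q(\sqrt v+j)$. In particular, a sum of weights in $[0,j]$ over a Poisson process has $L^q$ norm at most $C_q(\text{mean}+j)$.

\begin{lemma}\label{lem:stir}
Let $g:\Z^2\to[-1,1]$, and let $g'$ result from applying only the exchanges to $g$ for a time $\delta$. For $z\ne z'$,
\begin{equation}
\E\,g'(z)g'(z')\le P_\delta g(z)\,P_\delta g(z').
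\label{negcor}
\end{equation}
For every probability vector $\phi$ and unit vector $e$, both
\[
\langle\phi,g'-P_\delta g\rangle\qquad\text{and}\qquad
\sum_z\phi(z)g'(z)g'(z+e)-\langle\phi,(P_\delta g)^2\rangle
\]
have $L^q$ norm at most $C_q(K^{-1/2}+K\|\phi\|_{\ell^2})$.
\end{lemma}

\begin{proof}
Follow the exchanges backward from $z$ and $z'$ along paths $X_r$ and $X'_r$. Each is a random walk, so $\E g'=P_\delta g$. Their joint generator differs from that of independent walks only when they are adjacent. Put $m_r=P_{\delta-r}g$. Differentiating $\E\,m_r(X_r)m_r(X'_r)$ gives
\[
\E\,g'(z)g'(z')=P_\delta g(z)P_\delta g(z')-D\int_0^\delta\E\Big[\ind_{\{X_r\sim X'_r\}}\big(m_r(X_r)-m_r(X'_r)\big)^2\Big]dr .
\]
This proves the well-known inequality (\ref{negcor}) \cite{liggett}, for any duration in place of $\delta$. Applying it to the indicator of a bond and summing over bonds gives $\PP(X_r\sim X'_r)\le C/(1+Dr)$. By (\ref{heat}), the integral term is therefore at most
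\[
C\int_0^K\frac{d\tau}{(1+\tau)(1+K-\tau)}\le\frac{C\ln K}{K}.
\]
Since $|P_\delta g(z+e)-P_\delta g(z)|\le CK^{-1/2}$, both means in the statement are $O(K^{-1/2})$.

For the fluctuations, replace $g'(z)$ by 0 if its backward path moves farther than $K$ from $z$. This has probability at most $Ce^{-cK}$. The modified summands are independent within each coset of $(\lceil3K\rceil\Z)^2$. By Hoeffding's inequality, the centered sum over a coset has $L^q$ norm at most $C_q$ times the $\ell^2$ norm of $\phi$ on that coset. There are $O(K^2)$ cosets, and the Cauchy-Schwarz inequality completes the proof.
\end{proof}

Now fix a site $x$ and a time $t\le D$, and put $\phi_r(z)=\pi_{K+D(t-r)}(z-x)$ for $0\le r\le t$.

\begin{lemma}\label{lem:transport}
Let $g_r$ be an adapted field with values in $[-1,1]$. Suppose that it undergoes the exchanges and that, just after any ring, it may also be altered on the domain of that ring. For $0\le r_1\le r_2\le t$,
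\[
\langle\phi_{r_2},g_{r_2}\rangle-\langle\phi_{r_1},g_{r_1}\rangle
=\sum_{r_1<r\le r_2}\langle\phi_r,\text{alteration at time }r\rangle+M,\qquad\|M\|_q\le C_qK^{-1/2}.
\]
\end{lemma}

\begin{proof}
The exchanges have compensator $\langle D\Delta\phi_r,g_r\rangle\,dr$, which cancels $\langle\partial_r\phi_r,g_r\rangle\,dr$. The remaining martingale has jumps at most $C/K$. Its predictable quadratic variation is at most
\[
4D\int_0^t\sum_{\text{bonds }zz'}(\phi_r(z)-\phi_r(z'))^2dr=2\big(\|\phi_t\|_{\ell^2}^2-\|\phi_0\|_{\ell^2}^2\big)\le C/K.\qedhere
\]
\end{proof}

\subsection{A closed equation at infinite reaction rate}

Define the smoothed charge, the smoothed occupation, and an auxiliary field by
\[
U_t=P_\delta\eta_t,\qquad S_t=P_\delta|\eta_t|,\qquad H_t=P_tU_0+\int_0^tP_{t-s}f(U_s)\,ds .
\]
The field $H_t(x)$ is continuous in $t$, with left derivative
\begin{equation}
\partial_t^-H_t=D\Delta H_t+f(U_{t-}).
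\label{H}
\end{equation}
We show that $U$ stays close to $H$. The key point is that each reaction consumes particles. Reactions are therefore rare compared with hops, even though their rate is infinite.

\begin{proposition}\label{prop:hydro}
For every initial configuration, every $x$, and $t\le D$,
\begin{equation}
\|U_t(x)-H_t(x)\|_q\le C_q(1+t)D^{-1/12}.
\label{hydro}
\end{equation}
Consequently, w.o.p.,
\begin{equation}
|U_t(x)-H_t(x)|\le\gamma^2\quad\text{for all }t\le T\text{ and }|x|\le D .
\label{unif}
\end{equation}
In every translation-invariant stationary law,
\begin{equation}
0\le\E\big[S_0(0)-|U_0(0)|\big]\le CD^{-1/12}.
\label{segr}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: counting reactions.} Give an adsorption ring at time $r$ the weight $\sum\phi_r(z)$, summed over its one or two sites. Give a reaction between $z$ and $z'$ the weight $\phi_r(z)+\phi_r(z')$. Let $A$ and $W$ be the total weights of the adsorption rings and of the reactions in $(0,t]$. Then $A$ is a Poisson sum with mean at most $2t$. Lemma \ref{lem:transport} applied to $|\eta|$ gives $W\le1+A+|M|$. Hence
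\begin{equation}
\|A+W\|_q\le C_q(1+t).
\label{AW}
\end{equation}

\emph{Step 2: charge displaced by reactions.} A reaction changes $\langle\phi_r,\eta\rangle$ by $\pm(\phi_r(z)-\phi_r(z'))$. Let $\tau=K+D(t-r)$. If $|z-x|\le\tau^{2/3}$, then by (\ref{heat}) this change is at most $2K^{-1/3}$ times the weight of the reaction.

The mass of $\pi_\tau$ beyond distance $\tau^{2/3}-1$ is at most $Ce^{-cK^{1/3}}$. So the other reactions contribute at most a Poisson sum, taken over all rings, whose $L^q$ norm is at most $C_q(1+Dt)e^{-cK^{1/3}}$.

The adsorptions contribute $\int_0^t\langle\phi_r,F(\eta_r)\rangle dr$ plus a martingale. Its jumps are at most $C/K$, and its predictable quadratic variation is at most $C\int_0^t\|\phi_r\|_{\ell^2}^2dr\le C/K$. Applying Lemma \ref{lem:transport} to $\eta$ and using (\ref{AW}), we obtain
\begin{equation}
\Big\|U_t(x)-P_tU_0(x)-\int_0^t\langle\phi_r,F(\eta_r)\rangle dr\Big\|_q\le C_q(1+t)K^{-1/3}.
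\label{duhamel}
\end{equation}
For $t\le\delta$ this already proves (\ref{hydro}), so let $t>\delta$.

\emph{Step 3: comparison with pure exchanges.} Fix $s\le t-\delta$ and write $\phi=\phi_{s+\delta}=\pi_{D(t-s)}(\cdot-x)$. Let $\xi_r$, $r\ge s$, evolve from $\eta_s$ by the exchanges alone. The field $\ind_{\{\eta_r\ne\xi_r\}}$ is transported by the exchanges and altered only by adsorptions and reactions. Lemma \ref{lem:transport} gives
\[
\langle\phi,\ind_{\{\eta_{s+\delta}\ne\xi_{s+\delta}\}}\rangle\le(A+W)(s,s+\delta]+|M_s|,\qquad\|M_s\|_q\le C_qK^{-1/2},
\]
where the first term on the right counts only the weights in the indicated interval.

By (\ref{heat}), shifting $\phi$ by one site changes it by $O(K^{-1/2})$ in $\ell^1$, and $\|\phi\|_{\ell^2}\le C[D(t-s)]^{-1/2}$. We apply Lemma \ref{lem:stir} to $\eta_s$ and $|\eta_s|$, conditionally on $\eta_s$. With $\eta=\eta_{s+\delta}$, we find for every unit vector $e$ that
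\begin{align}
\sum_z\phi(z)|\eta(z+e)|,\ \ \langle\phi,|\eta|\rangle&=\langle\phi,S_s\rangle+O(\mathcal E_s),\label{one}\\
\sum_z\phi(z)|\eta(z)||\eta(z+e)|&=\langle\phi,S_s^2\rangle+O(\mathcal E_s),\label{two}\\
\sum_z\phi(z)\eta(z)\eta(z+e)&=\langle\phi,U_s^2\rangle+O(\mathcal E_s).\label{three}
\end{align}
Here $\mathcal E_s$ is $(A+W)(s,s+\delta]$ plus a nonnegative variable with $L^q$ norm at most $C_q(K^{-1/2}+K[D(t-s)]^{-1/2})$. Each event belongs to $(s,s+\delta]$ for a set of $s$ of length at most $\delta$. By (\ref{AW}) and Minkowski's inequality,
\begin{equation}
\Big\|\int_0^{t-\delta}\mathcal E_s\,ds\Big\|_q\le C_q\big[\delta(1+t)+tK^{-1/2}+K\sqrt{t/D}\,\big]\le C_q(1+t)D^{-1/6}.
\label{Es}
\end{equation}

\emph{Step 4: only one species is present locally.} Opposite charges are never adjacent, so the left sides of (\ref{two}) and (\ref{three}) are equal. Since $|U_s|\le S_s$, we have $(S_s-|U_s|)^2\le S_s^2-U_s^2$. Hence
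\begin{equation}
\langle\phi,S_s-|U_s|\rangle\le C\sqrt{\mathcal E_s}.
\label{SU}
\end{equation}
Inserting (\ref{one}), (\ref{two}), and (\ref{SU}) into (\ref{F}) yields
\[
\langle\phi_{s+\delta},F(\eta_{s+\delta})\rangle=P_{t-s}f(U_s)(x)+O\big(\mathcal E_s+\sqrt{\mathcal E_s}\big).
\]
We integrate over $s$ and use $\int\sqrt{\mathcal E_s}\,ds\le(t\int\mathcal E_s\,ds)^{1/2}$. The omitted end intervals contribute $O(\delta)$. Thus (\ref{duhamel}) and (\ref{Es}) give (\ref{hydro}). In a translation-invariant stationary law, averaging (\ref{SU}) over $s\in[0,1]$ with $t=2$ gives (\ref{segr}).

\emph{Step 5: uniformity.} For $t\le T$, the right side of (\ref{hydro}) is at most $C_q\gamma^{9/4}$. Markov's inequality with large $q$ shows that, w.o.p., $|U-H|\le\gamma^2/2$ for all $|x|\le D$ on a time grid of spacing $D^{-2}$. Between grid times, $H$ changes by at most $CT/D$. The change of $U_t(x)$ is bounded by a Poisson sum with mean $O(1/D)$ and weights $O(1/K)$, whose $L^q$ norm is at most $C_q/K$. Another union bound proves (\ref{unif}).
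\end{proof}

\subsection{Propagation of fronts}

\begin{lemma}\label{lem:front}
Let $b\in(-1,1)$ satisfy
\begin{equation}
\int_u^bf\ge6\gamma\,(b-u)\qquad\text{for all }u\in[-1-2\gamma,b].
\label{lower}
\end{equation}
If $U_0\ge b$ on $B(R)$, then w.o.p. $U_t(0)\ge b-2\gamma$ for all $t\le T$, and $U_T\ge b+\gamma/2$ on $B(20R)$.

Likewise, suppose that
\begin{equation}
\int_b^uf\le-6\gamma\,(u-b)\qquad\text{for all }u\in[b,1+2\gamma].
\label{upper}
\end{equation}
If $U_0\le b$ on $B(R)$, then w.o.p. $U_t(0)\le b+2\gamma$ for all $t\le T$, and $U_T\le b-\gamma/2$ on $B(20R)$.
\end{lemma}

\begin{proof}
The second part follows from the argument below applied to $-U$, $-H$, and $u\mapsto-f(-u)$.

Set $Q(s)=b$ for $s\le0$. For $s>0$, solve $Q''=5\gamma-f(Q)$ with $Q(0)=b$ and $Q'(0)=0$. Condition (\ref{lower}) gives $f(b)\ge6\gamma$ and
\[
\tfrac12Q'^2=\int_Q^b(f-5\gamma)\ge\gamma\,(b-Q).
\]
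Thus $Q$ decreases, with $|Q'|\le4$ and $b-Q(s)\ge\gamma s^2/2$, until it reaches $-1-2\gamma$ at some $\ell\le3\gamma^{-1/2}$. We keep $Q$ constant beyond $\ell$. The function $G=5\gamma-f(Q)$ has a bounded Lipschitz constant, and $Q''\ge G$ almost everywhere on $(-\infty,\ell)$. Define
\[
\Phi(t,x)=Q(s)+\gamma\,(2t/T-1),\qquad s=\ep|x|-R/2-\gamma^2t .
\]
Then $\Phi(0,\cdot)<U_0=H_0$ everywhere. We claim that, on the event (\ref{unif}), $H>\Phi$ for $t\le T$ and $|x|\le D$.

Otherwise, let $(t,x)$ be a first point of contact. Since $H\ge-1-\gamma^2$, we have $Q(s)\ge-1-\gamma-\gamma^2$ there. So $x$ and its neighbors lie in $B(22R)$ and in the region $s<\ell$.

We next bound $D\Delta\Phi$ at this point. If $\ep|x|\le R/4$, then $D\Delta\Phi=0\ge G(s)$. Otherwise, regard $\Phi$ as a function of $X=\ep x\in\mathbb R^2$, and let $n=X/|X|$. Its second derivative in the direction $i$ is
\[
Q''n_i^2+Q'(1-n_i^2)/|X|\ge Gn_i^2-C/R .
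\]
The rescaled second difference in that direction is an average of this derivative over a segment of length $2\ep$. Summing over $i$ gives $D\Delta\Phi\ge G(s)-C\gamma^2$.

At the contact we also have $\Delta H\ge\Delta\Phi$, $\partial_t\Phi\le5\gamma^2$, and $|U_{t-}(x)-Q(s)|\le\gamma+\gamma^2$. By (\ref{H}),
\[
\partial_t^-(H-\Phi)\ge5\gamma-f(Q)+f(U_{t-})-C\gamma^2\ge\gamma-C\gamma^2>0 .
\]
This is impossible at a first contact, which proves the claim. Finally, $\Phi(t,0)\ge b-\gamma$, and $\Phi(T,\cdot)=b+\gamma$ on $B(20R)$. Together with (\ref{unif}), these give the conclusions.
\end{proof}

\section{Results}
\label{sec:results}

\begin{theorem}\label{thm}
There is a $D_0$ such that the following holds for $D\ge D_0$, with $\sigma=D^{-1/300}$ and $y^*=(10-2\sqrt3)/11$.

(a) Let $\sigma\le y\le y^*-\sigma$, and start from the empty surface. Every limit point of the time-averaged laws of the process is a reactive steady state, with
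\[
\rho_V=\frac{y}{2(1-y)}+O(\sigma^2),\qquad\rho_O=\frac{2-3y}{2(1-y)}+O(\sigma^2),\qquad\rho_{CO}=O(\sigma^2).
\]

(b) Let $y^*+\sigma\le y\le1$, and start from any configuration. Almost surely, either the whole surface is covered by $O$ at a finite time, or each site is eventually occupied by $CO$ forever. The first alternative has probability zero if infinitely many sites are initially free of $O$. In particular, there is no reactive steady state.
\end{theorem}

The theorem gives $y_1\le\sigma$ and $|y_2-y^*|\le\sigma$, which is Eq. (\ref{main}). We prove its two parts in the next two subsections and then compare it with published estimates.

In both parts, $N=\lceil4R/\ep\rceil$ is the spacing of the blocks and $\kappa=\lceil D^2\rceil$. Note that $\kappa\gg DT$, so by (\ref{chain}) chains of length comparable to $\kappa$ are negligible within a time $2T$.

\subsection{The reactive phase}

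Let $\sigma\le y\le y^*-\sigma$, so that $\sigma/2\le a\le a^*-\sigma/2$. Put $b_\pm=a-1\pm\sigma^2$.

\begin{lemma}\label{lem:good}
Conditions (\ref{lower}) and (\ref{upper}) hold for $b_-$ and $b_+$, respectively. If $b_-\le U_0\le b_+$ on $B(R)$, or if the surface is initially empty, then w.o.p.
\[
b_-+\gamma/2\le U_T\le b_+-\gamma/2\quad\text{on }B(20R).
\]
\end{lemma}

\begin{proof}
With $v=1-|u|$, we have $f=2(1-y)v(a-v)$, so $\pm f(b_\mp)\ge c\sigma^3\gg\gamma$.

On $[-1,b_-]$ the function $f$ is concave and nonnegative. Its average over $[u,b_-]$ is therefore at least $f(b_-)/2$ for $u\ge-1$. Since $b_-+1\ge2\gamma$, the average is at least $f(b_-)/4$ for $u\ge-1-2\gamma$. This proves (\ref{lower}).

On $[b_+,-b_+]$, an interval of length at least $1/2$, we have $f\le f(b_+)\le-c\sigma^3$. This gives (\ref{upper}) for $u\le-b_+$. For larger $u$, the integral $\int_{b_+}^uf$ first decreases and then is nondecreasing, so it is bounded above by the larger of its values at $-b_+$ and at $1$. The first value is at most $-c\sigma^3$. By (\ref{area}), the second is at most $-c\sigma+2\sigma^2$. This proves (\ref{upper}).

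Lemma \ref{lem:front} now gives everything except the upper bound for the empty surface. For that case, let $\beta(t)$ decrease linearly from $\gamma$ to $b_+-\gamma$ on $[0,T]$. Then $f(\beta)\le-\gamma$ and $\beta'\ge-2/T$. Put
\[
\Phi=\beta+\Gamma,\qquad\Gamma(t,x)=\tfrac12\gamma^2e^{10(t-T)-20R}(\cosh\ep x_1+\cosh\ep x_2).
\]
We have $D\Delta\Gamma\le2\Gamma$, $\Phi(0,\cdot)>0=H_0$, and $\Phi>2$ for $|x|\ge D/2$. On the event (\ref{unif}), a first contact of $H$ with $\Phi$ in $|x|\le D$ would thus occur in $|x|<D/2$. There we would have
\[
\partial_t^-(H-\Phi)\le2\Gamma+\big[f(\beta)+4\Gamma+4\gamma^2\big]-10\Gamma+2/T<0,
\]
which is impossible. Since $\Gamma\le\gamma^2$ on $B(20R)$, we get $U_T\le b_+-\gamma+2\gamma^2$ there.
\end{proof}

We iterate this lemma using Theorem 4.1 of Ref. \cite{ten}, in the following form. Consider oriented site percolation on $\{(i,j):i+j\text{ even}\}$, with edges $(i,j)\to(i\pm1,j+1)$. Suppose that any $n$ sites at pairwise $\ell^\infty$ distance greater than 2 are all closed with probability at most $\theta^n$, where $\theta\le6^{-100}$. Then a given site starts an infinite open path with probability at least $1-55\,\theta^{1/25}$.

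\begin{proof}[Proof of Theorem \ref{thm}(a)]
For $z\in\Z$, let $x_z=(zN,0)$. Call $z$ \emph{good at step} $n\ge1$ if $b_-\le U_{nT}\le b_+$ on $x_z+B(R)$. Every $z$ is declared good at step 0.

We first localize one step. Starting from $\eta_{nT}$, run a copy $\tilde\eta$ for a time $T$, using only the clocks whose domains lie in the box $|x-x_z|_\infty\le\kappa$. Let $\mathcal C$ be the event that, during this step, a chain of these clocks joins a site within distance 3 of the exterior of the box to the inner box $|x-x_z|_\infty\le\kappa/2$. By (\ref{chain}), $\PP(\mathcal C)$ is negligible. Off $\mathcal C$, the two processes agree in the inner box. Their smoothed charges then differ by less than $\gamma/4$ on $x_z+B(20R)$.

Say that $(z,n)$ \emph{fails} if $z$ is good at step $n$ and one of two things happens: $\mathcal C$ occurs, or the final smoothed charge of $\tilde\eta$ lies outside $[b_-+\gamma/4,b_+-\gamma/4]$ somewhere on $x_z+B(20R)$. This definition has three consequences:
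\begin{enumerate}
\item If $z$ is good at step $n$ and $(z,n)$ does not fail, then $z-1$, $z$, and $z+1$ are good at step $n+1$.
\item Given the past up to time $nT$, failure has probability at most a negligible $\theta_0$, by Lemma \ref{lem:good}.
\item Given that past, failures at step $n$ at mutual distances at least $\kappa$ are independent, because the boxes are disjoint.
\end{enumerate}

Declare $(i,j)$, with $j\ge0$, open if no $(z,n)$ with $|z-i\kappa|\le\kappa$ and $j\kappa\le n<(j+1)\kappa$ fails. Declare all sites with $j<0$ open. Given sites at pairwise distance greater than 2, choose one pair $(z,n)$ belonging to each. Chosen pairs with the same $n$ are at least $2\kappa$ apart. Conditioning step by step and summing over the choices verifies the percolation hypothesis, with the negligible value $\theta=3\kappa^2\theta_0$.

The hypothesis is invariant under reflection in $j$. So each $(i,j)$ is joined to level 0 by an open path w.o.p., uniformly in $(i,j)$. By property 1, such a path makes $i\kappa$ good at all steps $j\kappa\le n<(j+1)\kappa$. Lemma \ref{lem:front} covers the times between steps. By translation invariance,
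\[
\sup_{t\ge T}\PP\big(|U_t(0)-(a-1)|>2\sigma^2\big)\quad\text{is negligible.}
\]

Limit points of the time-averaged laws exist, and they are stationary and translation invariant \cite{liggett}. Since $U(0)$ is a continuous function of the configuration, they obey the same bound. In any such law, (\ref{segr}) gives
\[
\rho_{CO}-\rho_O=\E\,U(0)=a-1+O(\sigma^2),\qquad
\rho_{CO}+\rho_O=\E\,S(0)=1-a+O(\sigma^2).
\]
These are the stated densities, and $\rho_V>0$ because $a\ge\sigma/2$.
\end{proof}

\subsection{The $CO$-poisoned phase}

Let $y\ge y^*+\sigma$. Call a set \emph{clean} if it is entirely covered by $CO$, and \emph{dirty} otherwise. A front alone only makes the density of other sites small. The next lemma removes them completely.

\begin{lemma}\label{lem:clean}
If $B(3R/2)$ is clean at time 0, then w.o.p. $B(10R)$ is clean at time $2T$.
\end{lemma}

\begin{proof}
\emph{Step 1: low density.} We check (\ref{lower}) for $b=1-\sigma$. Let $f_*$ be the function (\ref{f}) at $y=y^*$. Then $f\ge f_*+\sigma(1-|u|)$ on $[-1,1]$. By (\ref{area}) and the sign pattern of $f_*$, we have $\int_u^1f_*\ge0$ for all $u\le1$. On $[1/2,b]$ we have $f\ge f_*\ge c\sigma$. For $u\le1/2$,
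\[
\int_u^bf\ge-\int_b^1f_*+\sigma\int_{1/2}^b(1-u')\,du'\ge\sigma/10 .
\]
So (\ref{lower}) holds. Initially $U_0\ge b$ on $B(R)$, and Lemma \ref{lem:front} gives $U_T\ge b$ on $B(20R)$ w.o.p. Applying it again at time $T$, around each site, shows that
\begin{equation}
\PP\big(U_t(z)<1-2\sigma\big)\text{ is negligible, uniformly in }t\in[T,2T],\ z\in B(19R).
\label{low}
\end{equation}

\emph{Step 2: a weighted first moment.} Fix $x\in B(10R)$ and let $\psi(z)=e^{-\ep|z-x|_1/4}$. Then $D\Delta\psi\le\psi/4$ and $\sum\psi\le CD$, and neighboring values of $\psi$ have ratio $1+O(\ep)$. Put $w=1-\eta$ and $\zeta=\ind_{\{\eta\ne1\}}\le w$, and define
\[
Z(t)=\E\langle\psi,w_t\rangle,\qquad\Pi(t)=\tfrac12\,\E\sum_z\psi(z)\sum_{z'\sim z}\zeta_t(z)\zeta_t(z')\le2Z(t).
\]
Let $\Theta(t)$ be the expected sum of $\psi(z)+\psi(z')$ over the reacting pairs $(z,z')$ up to time $t$.

An $O$ atom has no $CO$ neighbor. Checking the three possible states of $z$ therefore gives
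\[
-F(\eta)(z)\le-y\,w(z)+\tfrac12\sum_{z'\sim z}\zeta(z)\zeta(z').
\]
A reaction changes $\langle\psi,w\rangle$ by $\pm(\psi(z)-\psi(z'))$. Since $y\ge1/2$,
\begin{equation}
dZ\le-\tfrac14Z\,dt+\Pi\,dt+C\ep\,d\Theta .
\label{dZ}
\end{equation}
The weighted oxygen content $Y=\E\langle\psi,\ind_{\{\eta=-1\}}\rangle$ lies in $[0,Z]$ and satisfies $dY\le CZ\,dt-\frac13d\Theta$. Hence $\Theta(t)-\Theta(s)\le CZ(s)+C\int_s^tZ$. Inserting this into (\ref{dZ}) and using Gronwall's inequality, we get
\begin{equation}
\sup_{s\le t\le s+1}Z(t)+\Theta(s+1)-\Theta(s)\le CZ(s).
\label{crude}
\end{equation}

\emph{Step 3: the pair term is small.} Let $s\in[T,2T-1]$ and $t\in[s+\delta,s+1]$. Let $\xi$ be $\zeta_{t-\delta}$ transported to time $t$ by the exchanges. Let $\chi(z)$ indicate that the backward exchange path from $(z,t)$ meets a reaction during $(t-\delta,t]$. A $CO$ molecule disappears only by reacting, so $\zeta_t\le\xi+\chi$, and
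\[
\zeta_t(z)\zeta_t(z')\le\xi(z)\xi(z')+\chi(z)+\chi(z').
\]
The marks $\chi$ are created by reactions and then transported, so $\E\langle\psi,\chi\rangle\le C[\Theta(t)-\Theta(t-\delta)]$.

By (\ref{negcor}), the conditional mean of $\xi(z)\xi(z')$ given $\eta_{t-\delta}$ is at most $m(z)m(z')$, where $m=P_\delta\zeta_{t-\delta}\le1-U_{t-\delta}$. By (\ref{low}), $m(z')\le2\sigma$ w.o.p. for $z'\in B(19R)$. The total weight $\psi$ outside this ball is negligible, and $\E\langle\psi,m\rangle\le2Z(t-\delta)$. Therefore
\[
\Pi(t)\le C\sigma Z(t-\delta)+C[\Theta(t)-\Theta(t-\delta)]+\omega,
\]
where $\omega$ is negligible. On $[s,s+\delta]$ we simply use $\Pi\le2Z$. Integrating, and using (\ref{dZ}) and (\ref{crude}), gives
\[
Z(s+1)\le\big[e^{-1/4}+C(\sigma+\delta+\ep)\big]Z(s)+\omega\le0.9\,Z(s)+\omega .
\]
Thus $\PP(\eta_{2T}(x)\ne1)\le Z(2T)\le CD\,(0.9)^T+10\,\omega$, which is negligible. A union bound over $x$ finishes the proof.
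\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(b)]
Tile the lattice by the squares $\Lambda_z=Nz+[-N/2,N/2)^2$, $z\in\Z^2$. Let $\mathcal P$ be the event that each site is eventually occupied by $CO$ forever.

\emph{Step 1: one clean square wins with probability at least $1/2$.} A ring whose domain is clean changes nothing. So every site without $CO$ is joined by a chain to a site that initially had no $CO$. By (\ref{chain}),
\begin{equation}
\PP(\Lambda_z\text{ is dirty at some time}\le2T)\le\sum_{z':\,\Lambda_{z'}\text{ initially dirty}}e^{\kappa-|z-z'|_1}.
\label{reach}
\end{equation}
Suppose that $\Lambda_z$, or a square sharing a side with it, is initially clean. Then Lemma \ref{lem:clean} also bounds the probability that $\Lambda_z$ is dirty at time $2T$ by $D^{-7}$. Combining the two bounds, this probability is at most
\[
\sum_{z':\,\Lambda_{z'}\text{ initially dirty}}J(z-z'),\qquad J(z)=\min\{D^{-7},e^{\kappa-|z|_1}\}.
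\]
Let $\lambda=1/\kappa$. Splitting the sum at $|z|_1=2\kappa$ gives $\sum_zJ(z)e^{\lambda|z|_1}\le CD^{-3}\le\lambda/10$.

Start with $\Lambda_0$ clean. Let $E_n$ be the event that it is clean at times $0,2T,\ldots,2nT$, and let
\[
h_n(z)=\PP(E_n,\ \Lambda_z\text{ is dirty at time }2nT).
\]
Then $h_n(0)=0$. For $z\ne0$, choose a neighbor $z^-$ with $|z^-|_1=|z|_1-1$. Distinguishing whether $\Lambda_{z^-}$ is dirty or clean at time $2nT$, we obtain
\[
h_{n+1}(z)\le h_n(z^-)+\sum_{z'}J(z-z')h_n(z').
\]
Since $e^{-\lambda}+\lambda/10\le e^{-\lambda/2}$, induction gives $h_n(z)\le e^{\lambda|z|_1-\lambda n/2}$. It follows that
\[
\PP(E_n\setminus E_{n+1})\le\sum_zJ(-z)h_n(z)\le\frac{\lambda}{10}\,e^{-\lambda n/2},
\]
and hence $\PP(\bigcap_nE_n)\ge1/2$.

Fix $z$. By (\ref{reach}) and the bound on $h_n$, the probability that $E_n$ holds and $\Lambda_z$ is dirty at some time in $[2nT,2(n+1)T]$ is summable in $n$. The Borel-Cantelli lemma shows that $\mathcal P$ holds almost surely on $\bigcap_nE_n$.

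\emph{Step 2: creating a clean square.} A configuration that is not covered by a single species contains a vacancy. Take a square $\Lambda$ of the tiling that contains one, and let $\Lambda^+$ be $\Lambda$ together with its neighboring sites. Adsorb $CO$ on vacant sites of $\Lambda$, one at a time. No $O$ is created, so $\Lambda$ is never covered by $O$, and it contains a vacancy until it is clean. Each adsorption raises the charge of $\Lambda^+$ by one, so at most $2|\Lambda^+|$ adsorptions are needed.

With probability bounded below in terms of $D$ alone, such a sequence occurs within unit time and no other clock whose domain meets $\Lambda^+$ rings. By Step 1, there is a $c_D>0$ such that $\PP(\mathcal P)\ge c_D$ from every configuration except the one covered by $O$.

\emph{Step 3: the dichotomy.} By the Markov property and L\'evy's zero-one law, $\PP_{\eta_n}(\mathcal P)\to\ind_{\mathcal P}$ almost surely. So $\mathcal P$ occurs unless the surface is covered by $O$ at a finite time. If infinitely many sites are initially free of $O$, then by any finite time infinitely many of them have not been in the domain of any ring. This excludes the second possibility.

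In both alternatives each site is eventually occupied forever. Hence a stationary law has no vacancies.
\end{proof}

\subsection{Comparison with earlier estimates}

Table \ref{tab} places the proved limits next to published Monte Carlo values for the same dynamics. The data are consistent with the theorem, and the proof makes no use of them. Our $y^*$ lies about $0.001$ below the estimate of Ref. \cite{evans93} and well below the spinodal value $2/3$.

\begin{table}[h]
\centering
\begin{tabular}{l|ccccc|c}
\hline\hline
$p$ & 0 & 0.5 & 0.8 & 0.9 & 0.95 & $p\to1$ (Theorem \ref{thm})\\ \hline
$y_1$ & 0.389(1) & 0.119(2) & 0.006(4) & 0.003(6) & $\approx0$ & $0$\\
$y_2$ & 0.527(1) & 0.552(2) & 0.578(5) & 0.595(7) & 0.59(1) & $0.59417\ldots$\\
\hline\hline
\end{tabular}
\caption{Transition points for algorithm III. The values for $p\le0.9$ are from Ref. \cite{sf}. Those for $p=0.95$ are from Ref. \cite{jf}, as quoted in Ref. \cite{sf}.}
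\label{tab}
\end{table}

The theorem also gives the size of the limiting jump. As $D\to\infty$, the reactive states of part (a) produce $CO_2$ at the rate $y^2/[2(1-y)]$. Across $y^*$, this rate falls from $(12\sqrt3-16)/11\approx0.435$ to zero, and $\rho_V$ falls from $\sqrt3-1$ to zero.

\section{Conclusions}
\label{sec:concl}

We have determined the phase diagram of the ZGB model with instantaneous reaction and fast hopping of both species, outside windows of $y$ whose width vanishes as a power of $1-p$. The reactive phase exists and expands to the interval $(0,(10-2\sqrt3)/11)$. Above that interval, $CO$ poisons the infinite surface. This includes the range below $2/3$, where the mean-field equation still has a stable reactive solution.

The result explains the contrast observed in Ref. \cite{sf}. The oxygen-covered state is an unstable zero of $f$ for every $y>0$, so diffusion drives $y_1$ to zero. The $CO$-covered state is a stable zero, so $y_2$ is set by an area balance and its shift saturates.

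The exponent $1/300$ is not optimized, and we give no numerical value for $D_0$. We do not decide whether $y_1$ reaches zero at some $p<1$, nor whether the drop near $y^*$ is a true discontinuity at fixed $D$. The proof uses the exchange form of the hopping rule, so it does not cover the protocol DIF-I of Ref. \cite{sf}. It also does not cover algorithms in which the ratio of hopping to adsorption stays bounded, including the model without diffusion.

\end{document}
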